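\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\soc}{soc}
\def\P{\mathscr{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\spm}{\md_{sp}(k\P)}
\newcommand{\lto}{\rightsquigarrow}

\begin{document}

\title[Socle-projective categories for posets of surface type]{A geometric realization of socle-projective categories for posets of surface type}
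\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{category of curves, cluster category, marked surface, poset of surface type, socle-projective representation, thin module.}

\begin{abstract}
We determine all finite connected posets whose category of socle-projective modules can be realized by curves on a triangulated marked surface with boundary, in such a way that dimension vectors are crossing numbers. The genus, the punctures and the triangulation are arbitrary. These posets, which we call \emph{posets of surface type}, are obtained from three explicit families of quivers by adding alien arrows. They include the posets of type $\mathbb{A}$ of Schiffler and Serna, the posets of type $\mathbb{D}$ of Bravo Rios, Schiffler and Serna, their affine analogues, and posets of non-polynomial growth.

We also show that every realization comes from a curve that crosses each arc exactly once, and that discs and annuli with punctures always suffice. For surfaces without punctures we express the classification in terms of peak-subposets.
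\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Caldero, Chapoton and Schiffler \cite{CCS} described the modules over a cluster-tilted algebra of type $\mathbb{A}$ by the diagonals of a polygon. Their model has been extended to punctured polygons \cite{Sch}, to surfaces without punctures \cite{BZ}, and to all marked surfaces with boundary \cite{QZ,AP}. In each case a triangulation $T$ determines a category of curves $\CC_T$, and the dimension vector of a curve $\gamma$ consists of its crossing numbers $\Int(\tau,\gamma)$ with the arcs $\tau\in T$.

The representations of a finite poset $\P$ by subspaces form, in the setting of Simson \cite{Sim}, the category $\spm$ of socle-projective modules over the incidence algebra. Schiffler and Serna \cite[Theorem 4.4]{SS} showed that, for the posets that they call of type $\mathbb{A}$, this category is a full subcategory of $\CC_T$ for a triangulated polygon. A second polygon model is given in \cite{IBS}. Recently Bravo Rios, Schiffler and Serna \cite{BSS} proved the corresponding theorem for posets of type $\mathbb{D}$ and once-punctured polygons. These constructions start from a Dynkin quiver, so they only reach posets of finite representation type.

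Here we find the exact range of such theorems. By a \emph{geometric realization} of $\P$ we mean a marked surface with a triangulation $T=\{\tau_x\mid x\in\P\}$, whose arcs are in bijection with the points of $\P$, together with a $k$-linear equivalence $\Omega$ from a full subcategory of $\CC_T$ to $\spm$ such that
\begin{equation}\label{eq:dim}
\dim\Omega(\gamma)_x=\Int(\tau_x,\gamma)\qquad\text{for all $\gamma$ and all $x\in\P$.}
\end{equation}
The functors of \cite{SS,BSS} have this property. Our main result, Theorem \ref{main}, says that \emph{a connected poset has a geometric realization if and only if it is of surface type}, in the combinatorial sense of Definition \ref{def:type}. It also describes all realizations. The class contains posets of types $\widetilde{\mathbb{A}}$ and $\widetilde{\mathbb{D}}$ with arbitrary alien arrows, and posets with exponentially many families of indecomposables (Example \ref{ex:growth}). Even on the once-punctured polygon it contains posets that are neither of type $\mathbb{A}$ nor of type $\mathbb{D}$. On the other hand, there is a poset with six points and of finite representation type that has no realization on any surface (Example \ref{ex:first}).

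The converse part of the theorem has two steps. First, condition \eqref{eq:dim} alone forces a realization to come from a curve that crosses every arc once (Lemma \ref{lem:rigid}). Then an Euler characteristic count shows that such a curve has very few possible shapes (Proposition \ref{prop:shape}). The shapes that we call lassos, and our family (S3), are known from cluster expansion formulas for notched arcs \cite{Wil,PRS,Weng}. The skeleton condition of Definition \ref{def:skel}, and its relation to full faithfulness, appear in \cite{BSS} for quivers of type $\mathbb{D}$.

The curves that belong to the realization, the sp-curves, are defined by two conditions on morphism spaces in $\CC_T$. We turn these into combinatorial rules for tagged arcs in every case (Proposition \ref{prop:arcs}), and for all curves on those of our surfaces whose punctures lie in self-folded triangles (Proposition \ref{prop:walks}). For the remaining curves we have only the conditions on morphism spaces.

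Section \ref{sec:prelim} fixes the notation for surfaces and posets. Section \ref{sec:posets} introduces the posets of surface type and relates them to triangulations. The main theorem is proved in Section \ref{sec:curves}, and Section \ref{sec:unp} treats surfaces without punctures.

\section{Preliminaries}\label{sec:prelim}

The field $k$ is algebraically closed of characteristic different from $2$. Modules are finite-dimensional, and we view them as representations of quivers. For sets of vertices $A$ and $B$, the notation $A\to B$ stands for one arrow from each vertex of $A$ to each vertex of $B$.

\subsection{Category of curves $\CC_T$}\label{sec:CT}

Let $\Sigma$ be a connected oriented marked surface with nonempty boundary, possibly with punctures, in the sense of \cite{FST}. We exclude the unpunctured monogon, digon and triangle, and the once-punctured monogon and digon. Let $T$ be a tagged triangulation of $\Sigma$. We draw $T$ as an ideal triangulation, so two tagged arcs that differ only by one tag become the folded side and the loop of a self-folded triangle. We call two such arcs \emph{twins}, and all other arcs \emph{single}.

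The single arcs cut $\Sigma$ into \emph{pieces}. A piece is a triangle with three distinct sides, together with the self-folded triangles attached to it. There are three kinds of pieces, and they contribute the following arrows to the unreduced quiver of $T$. Arrows at boundary edges are omitted.
\begin{center}
\begin{tabular}{l|l|l|l}
piece & sides & twins & arrows\\ \hline
triangle & $a,b,c$ & none & $a\to b\to c\to a$\\
digon & $a,b$ & $r,r'$ & $a\to\{r,r'\}\to b\to a$\\
monogon & $a$ & $r,r'$ and $s,s'$ & $a\to\{r,r'\}\to\{s,s'\}\to a$
\end{tabular}
\end{center}
Let $r$ and $s$ be the folded sides. Each corner of a piece is \emph{crossed} by a path. This path is an arrow in a triangle, it is $a\to r\to b$ or $b\to a$ in a digon, and it is $a\to r\to s\to a$ in a monogon. If a puncture $p$ is a vertex of the pieces, the paths crossing the corners at $p$ compose to a cycle $c_p$. Let $\Lambda_T$ be the completed Jacobian algebra of the potential
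\[
W=\sum(\text{$3$-cycles contained in a piece})-\sum_p c_p .
\]
This is the potential of Labardini-Fragoso \cite{LF1} with all scalars equal to $-1$. Since $\Sigma$ has boundary, the choice of scalars does not affect $\Lambda_T$, which is finite-dimensional \cite{LF4}. The $\Lambda_T$-modules are the nilpotent representations annihilated by the cyclic derivatives of $W$.

Let $\CC$ be the cluster category of $\Sigma$ \cite{Am}. Its indecomposable objects are the tagged curves, together with closed curves and curves between punctures that carry additional linear data \cite{BZ,QZ,AP}. We call all of them \emph{curves}. We put $\Int(\gamma,\gamma')=\dim\Ext^1_{\CC}(\gamma,\gamma')$; for tagged curves this is the crossing number \cite[Theorem 1.1]{QZ}. The \emph{category of curves} $\CC_T$ is the quotient of $\CC$ by the morphisms that factor through direct sums of arcs of $T$.

\begin{theorem}[{\cite{Am,QZ}}]
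The functor $\Theta=\Ext^1_{\CC}(T,-)$ is an equivalence $\CC_T\to\md\Lambda_T$. In particular $\dim\Theta(\gamma)_x=\Int(\tau_x,\gamma)$, and $\Theta$ sends the flip $\tau_x^*$ of the arc $\tau_x$ to the simple module $S_x$.
\end{theorem}

\subsection{Socle-projective modules over incidence algebras}\label{sec:sp}

From now on $(\P,\preceq)$ is a finite connected poset. Its maximal points are its \emph{peaks}. We write
\[
x^{\triangledown}=\{y\mid x\preceq y\},\qquad x_{\vartriangle}=\{y\mid y\preceq x\},\qquad Z(x)=x^{\triangledown}\cap\max\P .
\]
A $k\P$-module $M$ consists of spaces $M_x$ and maps ${}_yh_x:M_x\to M_y$ for $x\preceq y$, with ${}_xh_x=1$ and ${}_wh_y\cdot{}_yh_x={}_wh_x$. It is \emph{socle-projective} if its socle is concentrated at the peaks. Equivalently, the maps ${}_zh_x$ embed each $M_x$ into $\bigoplus_{z\in Z(x)}M_z$. Thus a socle-projective module is the same as a family of subspaces $M_x\subseteq\bigoplus_{z\in Z(x)}M_z$ such that
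\begin{equation}\label{eq:peak}
\pi_y(M_x)\subseteq M_y\qquad\text{whenever $y$ covers $x$,}
\end{equation}
where $\pi_y$ is the projection onto the summands indexed by $Z(y)$; see \cite{Sim}.

The category $\spm$ is closed under submodules. It contains the projective modules $P_x$, and the injective modules $I_z$ for $z\in\max\P$. These are equal to $k$ on $x^{\triangledown}$ and on $z_{\vartriangle}$ respectively, with identity maps, and are zero elsewhere.

\section{Posets of surface type}\label{sec:posets}

\begin{definition}\label{def:skel}
A quiver $Q$ with vertex set $\P$ is a \emph{skeleton} of $\P$ if
\begin{itemize}
\item[(a)] $x\prec y$ for every arrow $x\to y$ of $Q$, and
\item[(b)] for all $x\in\P$ and $z\in Z(x)$ there is a path from $x$ to $z$ in $Q$.
\end{itemize}
Following \cite{SS}, the covering relations $s\prec t$ that are not arrows of $Q$ are called \emph{alien arrows} and are written $s\to t$.
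\end{definition}

A skeleton is connected and acyclic, and its sinks are the peaks. The posets with a given skeleton $Q$ are obtained by adding arrows $s\to t$ to $Q$, without creating oriented cycles, such that every sink reachable from $t$ in $Q$ is reachable from $s$ in $Q$.

A \emph{link} from $a$ to $b$ is either an arrow $a\to b$ or a \emph{diamond} $a\to\{r,r'\}\to b$ with two new vertices. We write $a\lto b$ for a nonempty sequence of links, all directed from $a$ towards $b$. A \emph{cap} at a vertex $y$ is one of the following, where all vertices other than $y$ are new:
\begin{itemize}
\item a \emph{fork} $y\to\{r,r'\}$, or its opposite;
\item a \emph{double fork} $y\to\{r,r'\}\to\{s,s'\}$, or its opposite;
\item a \emph{lasso}, made of two arrows $x\to y\to w$ and a sequence $x\lto w$.
\end{itemize}

\begin{definition}\label{def:type}
A quiver is \emph{spinal} if it has one of the forms
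\begin{itemize}
\item[(S1)] a line of $m\geq0$ arbitrarily directed links, with at most one cap at each of its two ends (so at most two caps at one vertex if $m=0$);
\item[(S2)] a cycle of links with at least two sinks;
\item[(S3)] four arrows $x\to y_1\to w_1$, $x\to y_2\to w_2$, together with two sequences $y_1\lto w_2$, $y_2\lto w_1$;
\end{itemize}
and if moreover
\begin{itemize}
\item[($*$)] some link, possibly in a lasso, is an arrow, or the quiver has the form (S1) and one of its ends carries a fork or no cap.
\end{itemize}
A connected poset is \emph{of surface type} if it has a spinal skeleton.
\end{definition}

The only role of ($*$) is to give the surface a boundary; see Remark \ref{rem:closed}.

\begin{example}\label{ex:first}
(a) The posets of type $\mathbb{A}$ and of type $\mathbb{D}$ have a skeleton which is a Dynkin quiver of that type \cite{SS,BSS}. Quivers of type $\mathbb{A}$ are spinal. In a quiver of type $\mathbb{D}$ or $\widetilde{\mathbb{D}}$, a pair of leaves forms either a fork or a path $x\to y\to w$, and the latter becomes a lasso when we add the arrow $x\to w$. Hence every poset with a skeleton of type $\mathbb{A}$, $\mathbb{D}$ or $\widetilde{\mathbb{D}}$ is of surface type. So is every poset with a skeleton of type $\widetilde{\mathbb{A}}$, since if there is only one sink we may delete an arrow at the source.

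(b) The poset with Hasse quiver
\[
\begin{array}{ccccccc}
x&\to&y&\to&v&\to&z\\
\downarrow&&\downarrow\\
u&\to&w
\end{array}
\]
is of surface type, because this quiver is a line with a lasso at $y$. The construction below realizes it on a once-punctured hexagon. Every skeleton contains $u\to w$, $y\to w$, $v\to z$, and one of $y\to v$, $y\to z$. If the skeleton is a tree, its fifth arrow must be $x\to y$, so it has type $\mathbb{E}_6$. Thus the poset is neither of type $\mathbb{A}$ nor of type $\mathbb{D}$.

(c) A spinal quiver with one sink has the form (S1). Its other vertices split into two branches, and in each branch every vertex is comparable with all but at most one of the others. Now let $\P$ be the disjoint union of three chains with $1$, $2$ and $2$ points, with a greatest element added. Among any three non-maximal points, one is incomparable with the other two. So each branch would have at most two points, and $\P$ is not of surface type. Its Hasse quiver has type $\mathbb{E}_6$, so it is of finite representation type.
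\end{example}

We now relate spinal quivers to triangulations.

\begin{definition}
A \emph{spine} of $T$ is an indecomposable $\Lambda_T$-module $E$ with $E_x=k$ at every vertex, or the corresponding curve. Each arrow $\alpha$ acts on $E$ by a scalar $c_\alpha$. The \emph{support} of $E$ is the quiver formed by all vertices and the arrows with $c_\alpha\neq0$.
\end{definition}

A choice of scalars is a spine exactly when its support is connected and acyclic and the Jacobian relations hold. We write these relations out. The \emph{value} of a path is the product of its scalars, omitted arrows having value $0$. For a corner $\theta$ at a marked point $p$, let $\mu_\theta$ be the value of the path crossing $\theta$. If $p$ is a puncture, let $\nu_\theta$ be the product of the $\mu_{\theta'}$ over the other corners $\theta'$ at $p$. If $p$ is on the boundary, let $\nu_\theta=0$.

For a triangle with corners $\theta_1,\theta_2,\theta_3$, numbered in any order, the relations are
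\begin{equation}\label{eq:tri}
\mu_{\theta_1}\mu_{\theta_2}=\nu_{\theta_3}.
\end{equation}
In a digon, let $\alpha,\beta,\alpha',\beta',\delta$ be the scalars of $a\to r$, $r\to b$, $a\to r'$, $r'\to b$, $b\to a$. Its corners $\theta,\theta'$ have $\mu_\theta=\alpha\beta$ and $\mu_{\theta'}=\delta$, and the relations are
\begin{equation}\label{eq:di}
\alpha\beta+\alpha'\beta'=\nu_{\theta'},\qquad \alpha'\delta=\beta'\delta=0,\qquad \alpha(\delta-\nu_\theta)=\beta(\delta-\nu_\theta)=0 .
\end{equation}
In a monogon the scalars form matrices $k\xrightarrow{u}k^2\xrightarrow{N}k^2\xrightarrow{\phi}k$. Its corner has $\mu_\theta=\nu_\theta=0$, because oriented cycles have value $0$. The relations are
\begin{equation}\label{eq:mono}
Nu=0,\qquad\phi N=0,\qquad u\phi=0 .
\end{equation}

\begin{proposition}\label{prop:shape}
If the support $A$ of a spine of $T$ is a skeleton of $\P$, then $\P$ is of surface type.
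\end{proposition}

\begin{proof}
Suppose first that $\Sigma$ consists of one piece. It is then a monogon, and $A$ is a connected subquiver of $\{r,r'\}\to\{s,s'\}$ on all four vertices, which is spinal. From now on we assume that every piece has an arc among its sides.

We begin with the possible shapes of $A$ inside a piece. Call a piece \emph{joining} if its arrows in $A$ connect two of its sides.

A triangle contains at most two arrows of $A$. If it contains two, we call it \emph{branching}.

In a digon neither twin is isolated in $A$, so \eqref{eq:di} gives $\delta=0$ and then $\nu_\theta=0$. We call the digon \emph{exceptional} if $\nu_{\theta'}\neq0$; it is then joining. Any other joining digon has $\alpha\beta=-\alpha'\beta'\neq0$, so it contributes a diamond. In a digon that is not joining, each twin is attached to exactly one side.

In a monogon, connectedness and $u\phi=0$ show that exactly one of $u,\phi$ is nonzero. Suppose that it is $u$, the other case being dual. Both rows of $N$ are nonzero, since $s$ and $s'$ are not isolated. If an entry of $u$ vanished, say the one at $r'$, then $Nu=0$ would make the column of $r$ zero, and $\{r',s,s'\}$ would be disconnected from $a$. So both entries of $u$ are nonzero, and then so are all entries of $N$. The monogon therefore contributes a double fork.

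Next we draw a graph $G$ in $\Sigma$. It has one node on each single arc and one in each joining piece. The node of a piece is joined to the nodes of those sides that are met by its arrows in $A$. Since $A$ is connected, so is $G$. Each single arc has two sides, and we call a side \emph{free} if no edge of $G$ leaves the arc there. By the above, what is attached to the arc in $A$ on a free side is nothing, one pendant arrow, a fork or a double fork.

Let $f$, $t$, $d$ be the numbers of free sides, branching triangles and exceptional digons. Branching triangles have valency $3$ in $G$, and the other joining pieces have valency $2$. Hence $\chi(G)=(f-t)/2$.

Call a corner $\theta$ \emph{active} if $\nu_\theta\neq0$. By \eqref{eq:tri} and the discussion above, there is one active corner in each branching triangle and in each exceptional digon, and there are no others. An active corner has $\mu=0$, while all other corners at its puncture have $\mu\neq0$. So the $t+d$ active corners lie at distinct punctures.

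The corners at such a puncture determine a closed walk in $G$. This walk crosses no arc twice, because a path of nonzero value has no repeated vertex. All valencies are at most $3$, so the walk is a simple cycle. It bounds a component of $\Sigma\setminus G$, which is a disc around the puncture. Let $K$ be the union of $G$ and these $t+d$ discs. As $\Sigma$ is connected and has boundary, $H_2(K)=0$. Thus $\chi(K)\leq1$, which gives
\begin{equation}\label{eq:euler}
f+t+2d\leq2,\qquad f\equiv t\pmod 2 .
\end{equation}

We go through the solutions of \eqref{eq:euler}. We may delete arrows from $A$ as long as each vertex reaches the same sinks, since the result is still a skeleton of $\P$.

\textbf{Case 1} $f=2$, $t=d=0$. Then $G$ is a line, and $A$ has the form (S1). A pendant arrow counts as one more link.

\textbf{Case 2} $f=t=d=0$. Then $A$ is a cycle of links. If it has at least two sinks, it has the form (S2). Otherwise it has one source, and we delete the arrows leaving the source in one of the two adjacent links. This gives the form (S1).

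\textbf{Case 3} $d=1$, $f=t=0$. Then $G$ is the cycle around the puncture, so $A$ consists of a sequence $a\lto b$ and some arrows of the exceptional digon. After renaming the twins if necessary, $A$ contains $a\to r\to b$. If $A$ contains $r'\to b$, we keep only $a\lto b\leftarrow\{r,r'\}$. Otherwise we keep only $r'\leftarrow a\lto b\leftarrow r$. Both quivers have the form (S1).

\textbf{Case 4} $t\geq1$. Then $d=0$. A branching triangle has arrows $x\to y\to w$, and the rest of the cycle around its puncture is a path of $A$ from $x$ to $w$. If $f=t=1$, then $G$ is a cycle with a tail. If $t=2$, then $G$ consists either of two disjoint cycles joined by a line, or of three lines with the same two endpoints. In the first two situations, the cycle of each branching triangle gives a lasso at $y$, and $A$ has the form (S1).

In the third situation, let $x_i\to y_i\to w_i$, $i=1,2$, be the branching triangles. Their cycles are distinct since $H_2(K)=0$, so they share exactly one of the three lines. A piece of valency $2$ has only one corner with $\mu\neq0$, so it cannot lie on both cycles. Hence the common line contains just one arc $e$, which belongs to both $\{x_1,w_1\}$ and $\{x_2,w_2\}$. If $e=x_1$, the path from $x_1$ to $w_1$ around the first puncture begins with $e\to y_2$, and so $e=x_2$. By symmetry, either $e=x_1=x_2$ or $e=w_1=w_2$.

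If $e=w_1=w_2$, then $e$ is the only sink, and deleting the two arrows $x_i\to y_i$ leaves a line of links. If $e=x_1=x_2$, then $A$ has the form (S3) unless $y_2=w_1$ or $y_1=w_2$. These equalities cannot both hold, since $A$ is acyclic. If for instance $y_2=w_1$, then $w_2$ is the only sink and we keep the line $e\to y_1\lto w_2\leftarrow y_2$.

It remains to check ($*$). Whenever we deleted arrows, the result has an end without a cap. In the other cases, choose a piece that has a boundary edge. If it is joining, it is a triangle that contributes an arrow as a link. If not, it is a triangle or a digon on a free side of an arc, and the corresponding end carries a fork or no cap.
\end{proof}

\begin{proposition}\label{prop:build}
Every spinal quiver $Q$ is the support of a spine of a triangulated disc or annulus, possibly with punctures.
\end{proposition}

\begin{proof}
We take the following oriented pieces:
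\begin{itemize}
\item for a link that is an arrow, a triangle whose third side is a boundary edge;
\item for a diamond, a digon with $\alpha=\beta=\alpha'=1$ and $\beta'=-1$;
\item for an end without a cap, a triangle with two boundary edges;
\item for a fork, a digon with one boundary edge;
\item for a double fork, a monogon with $u=\left(\begin{smallmatrix}1\\1\end{smallmatrix}\right)$, $N=\left(\begin{smallmatrix}1&-1\\1&-1\end{smallmatrix}\right)$, $\phi=0$, or the dual;
\item for the path $x\to y\to w$ of a lasso, and for each path $x\to y_i\to w_i$ in (S3), a triangle with these three sides.
\end{itemize}
The remaining arrows of $Q$ get the scalar $1$, and the arrows outside $Q$ get $0$. We glue sides with the same name, respecting the orientations. By ($*$) there is at least one boundary edge.

The links of a sequence $x\lto w$ all turn around the same marked point. So the pieces of a lasso close up around a puncture, and form a polygon that has $y$ as a side. In case (S1) we thus glue polygons along a line. Starting from one with a boundary edge and adding the others one at a time, we obtain a disc, and all vertices of these polygons stay on its boundary. In case (S3) the pieces close up around the two endpoints of the arc $x$, and we obtain a disc with all other vertices of the pieces on its boundary. At each puncture just described, the corner crossed by $w\to x$ (or $w_i\to x$) has $\mu=0$ and all others have $\mu=1$. So this corner has $\nu=1$, and all others have $\nu=0$.

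In case (S2) we close up a strip. If both directions occur among the links that are arrows, we obtain an annulus with all vertices of the pieces on its boundary. Otherwise one side of the strip has no boundary edge and becomes a puncture in a disc. Since $Q$ has at least two sinks, there are then at least two diamonds directed against the arrows. Each has a corner with $\mu=0$ at this puncture, so all $\nu$ vanish.

In every case \eqref{eq:tri}, \eqref{eq:di} and \eqref{eq:mono} hold, so the scalars define a spine with support $Q$.
\end{proof}

\section{Category of sp-curves}\label{sec:curves}

Let $T=\{\tau_x\mid x\in\P\}$ be a triangulation, and let $E$ be a spine whose support $Q$ is a skeleton of $\P$. For $x\in\P$, let $E^x$ be the submodule of $E$ supported on $x^{\triangledown}$. It is indecomposable by Definition \ref{def:skel}(b), so $E^x\cong\Theta(\sigma_x)$ for a curve $\sigma_x$. This curve crosses each $\tau_y$ with $x\preceq y$ once, and no other arc of $T$.

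\begin{definition}\label{def:sp}
A curve $\gamma\notin T$ is an \emph{sp-curve} if
\begin{itemize}
\item[(a)] $\Hom_{\CC_T}(\tau_x^*,\gamma)=0$ for all $x\notin\max\P$, and
\item[(b)] $\dim\Hom_{\CC_T}(\sigma_x,\gamma)=\Int(\tau_x,\gamma)$ for all $x\in\P$.
\end{itemize}
We denote by $\CC_{(T,E)}(\P)$ the full subcategory of $\CC_T$ of direct sums of sp-curves.
\end{definition}

\subsection{The functor $\Omega$}

For a $k\P$-module $M$, let $\Phi_EM$ be the representation with the spaces $M_x$ in which an arrow $\alpha:x\to y$ of $Q$ acts as $c_\alpha\cdot{}_yh_x$, and all other arrows act as zero. A path of $Q$ from $x$ to $y$ acts as its value times ${}_yh_x$. Therefore $\Phi_EM$ satisfies all the relations that $E$ satisfies, and we obtain an exact functor
\[
\Phi_E:\spm\to\md\Lambda_T .
\]

\begin{lemma}\label{lem:omega}
The functor $\Phi_E$ is fully faithful, and its essential image is that of $\CC_{(T,E)}(\P)$ under $\Theta$. Hence there is a geometric realization
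\[
\Omega_E:\CC_{(T,E)}(\P)\to\spm\qquad\text{with}\qquad\Phi_E\Omega_E\cong\Theta .
\]
\end{lemma}

\begin{proof}
Clearly $\Phi_E$ is faithful. Let $f:\Phi_EM\to\Phi_EM'$ be a morphism. By Definition \ref{def:skel}(b), $f$ commutes with ${}_zh_x$ for all $z\in Z(x)$. For $x\prec y$ and $z\in Z(y)$ we get
\[
{}_zh'_y\,(f_y\cdot{}_yh_x-{}_yh'_x\cdot f_x)=f_z\cdot{}_zh_x-{}_zh'_x\cdot f_x=0 .
\]
Since $M'$ is socle-projective, the term in brackets is zero. Thus $\Phi_E$ is full.

Let $X=\Theta(\gamma)$. Suppose that $X\cong\Phi_EM$. A vector of $M_x$, $x\notin\max\P$, that is killed by all arrows of $Q$ is killed by all ${}_zh_x$ with $z\in Z(x)$, and so it is zero. This is condition (a). Condition (b) follows from $E^x=\Phi_EP_x$ and $\Hom(P_x,M)=M_x$.

Conversely, let $\gamma$ be an sp-curve, and consider the map $\epsilon_x:\Hom(E^x,X)\to X_x$, $f\mapsto f_x(1)$. If $f_x=0$, then $f_z=0$ for all $z\in Z(x)$ by Definition \ref{def:skel}(b). The image of $f$ is then a submodule of $X$ that vanishes at all peaks, so it is zero by (a). Hence $\epsilon_x$ is injective, and by (b) it is bijective.

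For $x\preceq y$, restriction to $E^y\subseteq E^x$ now defines a map ${}_yh_x:X_x\to X_y$, and these maps form a $k\P$-module $M$. An arrow $\alpha:x\to y$ sends $f_x(1)$ to $c_\alpha f_y(1)$ if $\alpha$ is in $Q$, and to $0$ otherwise. So the arrows act on $X$ by the formula that defines $\Phi_EM$. In particular a simple submodule of $M$ is also a submodule of $X$, and $M$ is socle-projective by (a).
\end{proof}

The next lemma shows that there are no other realizations. Note that $\Phi$ is not assumed to be exact, nor to be a restriction functor.

\begin{lemma}\label{lem:rigid}
Let $T=\{\tau_x\mid x\in\P\}$ be any triangulation, and let $\Phi:\spm\to\md\Lambda_T$ be a fully faithful $k$-linear functor that preserves dimension vectors. Then $\Phi\cong\Phi_E$ for a spine $E$ whose support is a skeleton of $\P$.
\end{lemma}

\begin{proof}
For a peak $z$ we have $\Phi S_z\cong S_z$, so $\Hom(S_z,\Phi M)\cong\Hom(S_z,M)=M_z$. Comparing dimensions, we see that $(\Phi M)_z$ lies in the socle of $\Phi M$ and is naturally isomorphic to $M_z$.

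We claim that $\soc\Phi M$ is concentrated at the peaks, and argue by induction on $\dim M$. The claim is clear if $M$ is semisimple. Otherwise choose a maximal submodule $L\supseteq\soc M$. By induction $\Phi L\to\Phi M$ is injective on the socle. So it is injective, with a one-dimensional cokernel. A simple submodule of $\Phi M$ that is not at a peak meets $\Phi L$ trivially, and would therefore split this map. By full faithfulness the inclusion $L\subset M$ would split, which is impossible as $L\supseteq\soc M$. This proves the claim. It follows that $\Phi$ preserves injective maps.

Choose a basis vector in each of the one-dimensional spaces $(\Phi I_z)_x$, $x\preceq z$. Applying $\Phi$ to the natural embedding $M\to\bigoplus_zI_z\otimes M_z$, we obtain an embedding
\[
(\Phi M)_x\subseteq\bigoplus_{z\in Z(x)}M_z
\]
that is natural in $M$. Fix $x$, and let $\lambda=(\lambda_z)\in k^{Z(x)}$ span $(\Phi P_x)_x$. Each $v=(v_z)\in M_x$ is the image of $1$ under a morphism $P_x\to M$. By naturality,
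\begin{equation}\label{eq:lambda}
(\lambda_zv_z)_{z\in Z(x)}\in(\Phi M)_x .
\end{equation}

We show that no $\lambda_z$ is zero. Let $N$ be the submodule of $\bigoplus_{z\in Z(x)}I_z$ that is the whole space at each $y\succ x$, is spanned by $(1,\dots,1)$ at $x$, and is zero elsewhere. An endomorphism of $N$ is determined by one scalar at each peak, and these scalars agree because of $N_x$. So $\End\Phi N\cong\End N=k$. By \eqref{eq:lambda} and by dimensions, the submodule $\Phi N$ of $\bigoplus_{z\in Z(x)}\Phi I_z$ is the whole space at each $y\succ x$, is $k\lambda$ at $x$, and is zero elsewhere. If $\lambda_z=0$, the projection onto $\Phi I_z$ would restrict to an endomorphism of $\Phi N$ that is zero at $x$ and nonzero at $z$. This is a contradiction.

Thus \eqref{eq:lambda} defines a natural injective map $M_x\to(\Phi M)_x$, and it is bijective by dimensions. We use it to identify the two spaces. An arrow $\alpha:x\to y$ then gives a natural transformation $M_x\to M_y$. By Yoneda's lemma this is determined by an element of $(P_x)_y$. So it equals $c_\alpha\cdot{}_yh_x$ for a scalar $c_\alpha$ if $x\prec y$. Otherwise it is zero, and we put $c_\alpha=0$.

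Let $E$ be the representation given by these scalars. A path starting at $x$ acts on $E_x$ as it does on $(\Phi P_x)_x$, so $E$ is a $\Lambda_T$-module. Since $\soc\Phi I_z=S_z$, every $x\prec z$ is the source of an arrow with nonzero scalar that ends in $z_{\vartriangle}$. Following such arrows we reach $z$. Hence the support of $E$ is a skeleton. In particular it is connected, so $E$ is a spine, and $\Phi\cong\Phi_E$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
For a finite connected poset $\P$ the following are equivalent.
\begin{itemize}
\item[(a)] $\P$ is of surface type.
\item[(b)] $\P$ has a geometric realization on a disc or an annulus, possibly with punctures.
\item[(c)] $\P$ has a geometric realization on some marked surface with boundary.
\end{itemize}
Moreover, for any triangulation $T=\{\tau_x\mid x\in\P\}$, the geometric realizations of $\P$ in $\CC_T$ are, up to isomorphism, exactly the equivalences
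\[
\Omega_E:\CC_{(T,E)}(\P)\longrightarrow\spm,
\]
where $E$ is a spine of $T$ whose support is a skeleton of $\P$.
\end{theorem}

\begin{proof}
Each $\Omega_E$ is a realization by Lemma \ref{lem:omega}. If $\Omega$ is any realization, then Lemma \ref{lem:rigid} applies to the composition of a quasi-inverse of $\Omega$ with $\Theta$. This proves the last assertion. Now (a) implies (b) by Proposition \ref{prop:build}, and (c) implies (a) by Proposition \ref{prop:shape}. Clearly (b) implies (c).
\end{proof}

\begin{remark}\label{rem:closed}
Suppose that we also admit closed surfaces, other than spheres with at most four punctures, with the same potential and with $\CC_T=\md\Lambda_T$. Then a connected poset has a realization if and only if it has a skeleton of the form (S1), (S2) or (S3), without condition ($*$).

Indeed, the two lemmas do not use the boundary. In Proposition \ref{prop:shape}, the inequality $\chi(K)\leq1$ can only fail if $K=\Sigma$ is a sphere. Then every corner lies in one of the discs of $K$, so every piece is branching or exceptional. Hence $f=0$, and there are $t+2d=2\chi(K)=4$ punctures, which we excluded.

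Conversely, if ($*$) fails, the construction of Proposition \ref{prop:build} gives a sphere with at least five punctures. The boundary is replaced by one puncture, or by two in case (S2). Each of these has at least two corners with $\mu=0$, coming from digons or monogons, so the relations still hold.
\end{remark}

\subsection{Recognizing sp-curves}

We first consider tagged arcs, for arbitrary $T$ and $E$ as in Definition \ref{def:sp}. Let $\gamma\notin T$ be a tagged arc, and let $0\to\Theta(\gamma)\to I^0\to I^1$ be a minimal injective copresentation. Let $g_y$ be the multiplicity of the injective envelope of $S_y$ in $I^0$, minus its multiplicity in $I^1$. Up to sign, $(g_y)$ is the $\mathbf{g}$-vector of $\gamma$ \cite{DWZ}, so it can be read from the surface as a vector of shear coordinates \cite{Rea}.

\begin{proposition}\label{prop:arcs}
A tagged arc $\gamma\notin T$ is an sp-curve if and only if $g_x\leq0$ for all $x\notin\max\P$ and
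\[
\Int(\tau_x,\gamma)=\max_D\sum_{y\in D}g_y\qquad\text{for all }x\in\P .
\]
Here $D$ runs through the subsets of $x^{\triangledown}$ that are closed under predecessors in the full subquiver of $Q$ on $x^{\triangledown}$.
\end{proposition}

\begin{proof}
Put $X=\Theta(\gamma)$ and $g(L)=\sum_yg_y\dim L_y$. We use the formula
\begin{equation}\label{eq:fei}
\dim\Hom(N,X)=\max\{g(L)\mid L\text{ a quotient of }N\},
\end{equation}
which is due to Fei \cite{Fei}; we recall the argument. Since $\gamma$ is rigid, the map $\Hom(L,I^0)\to\Hom(L,I^1)$ is surjective for $L=X$, by the duals of \cite[Proposition 2.4 and Theorem 4.1]{AIR}. As $I^1$ is injective, the map is then surjective for every submodule $L$ of some $X^m$. For each quotient $L$ of $N$ we have
\[
g(L)\leq\dim\Hom(L,X)\leq\dim\Hom(N,X).
\]
Both inequalities are equalities when $L$ is the image of the map $N\to X^m$ given by a basis of $\Hom(N,X)$. This proves \eqref{eq:fei}.

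Now apply \eqref{eq:fei} to $N=S_x$ and to $N=E^x$. The supports of the quotients of $E^x$ are exactly the sets $D$.
\end{proof}

Next we consider arbitrary curves. Let $T$ and $E$ be as constructed in Proposition \ref{prop:build}, and assume that every puncture lies in a self-folded triangle. This means that $Q$ has the form (S1) without lassos, or the form (S2) with arrows in both directions among its links. We also assume that twins are incomparable in $\P$. This can always be arranged: if $r\prec r'$, then replacing $A\to\{r,r'\}\to B$ by $A\to r\to r'\to B$ gives a skeleton of the same kind.

Identifying twins turns $Q$ into a quiver $\overline Q$ of type $\mathbb{A}$ or $\widetilde{\mathbb{A}}$ without parallel paths. We write $\bar x$ for the image of $x$, and call the image of a pair of twins a \emph{double} vertex. A $\Lambda_T$-module on which only arrows of $Q$ act is the same as a representation of $\overline Q$, with an involution $\varepsilon$ at each double vertex, in which the composition of the two arrows through a double vertex is zero. The eigenspaces of $\varepsilon$ are the spaces at the two twins.

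The algebra $\Lambda_T$ is now skew-gentle, and the modules of curves are given by the construction of Crawley-Boevey \cite{CB}; see \cite{QZ,AP}. We recall it, with involutions in place of idempotents. Say that $\gamma$ \emph{follows the spine} if it passes from one arc to the next only along arrows of $\overline Q$, in either direction. This happens exactly when the arrows outside $Q$ act as zero on $\Theta(\gamma)$. Such a curve is encoded by the following data.
\begin{itemize}
\item A finite or cyclic walk in $\overline Q$, that is, a sequence of \emph{visits} to vertices joined by \emph{steps}. The walk turns back only at double vertices, where $\gamma$ goes around the puncture. A cyclic walk differs from its reverse. An end of a finite walk is \emph{special} if $\gamma$ ends at the puncture of a double vertex.
\item A vector space $V$, with an involution for each special end, or with an automorphism if the walk is cyclic. This datum is indecomposable. For a tagged curve $V=k$, and the involutions are the tags.
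\end{itemize}
In $\Theta(\gamma)$, each visit to a single vertex contributes one copy of $V$. So does each special end, with $\varepsilon$ acting by the given involution. Any other visit to a double vertex contributes two copies exchanged by $\varepsilon$, one attached to the preceding step and one to the following step, if these exist. Each step acts as the identity, except that one step of a cyclic walk acts by the automorphism.

For a visit $v$ to $\bar x$, let $V_v^x\subseteq V$ be the eigenspace belonging to $x$ if $v$ is a special end, and let $V_v^x=V$ otherwise. Given an alien arrow $s\to t$, the \emph{shadow} of a visit is the set of visits to $Z(t)$ that can be reached from it by moving along the walk in the direction of the arrows. A shadow has at most two elements.

\begin{proposition}\label{prop:walks}
Under the assumptions above, the spine is an sp-curve. Any other curve $\gamma\notin T$ is an sp-curve if and only if it follows the spine and satisfies the following conditions.
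\begin{itemize}
\item[(a)] If no step leaves a visit in the direction of an arrow, then it is a visit to a sink of $\overline Q$.
\item[(b)] Let $s\to t$ be an alien arrow, let $v$ be a visit to $\bar s$ with $V_v^s\neq0$, and let $w$ be in the shadow of $v$. Then there is a visit $v'$ to $\bar t$ whose shadow is exactly $\{w\}$ and such that $V_v^s\subseteq V_{v'}^t$.
\end{itemize}
\end{proposition}

\begin{proof}
The spine is the image under $\Phi_E$ of the constant module $k$, so it is an sp-curve. By Lemma \ref{lem:omega} every sp-curve follows the spine. So assume that $\gamma$ follows the spine and is different from it.

Let $\P_Q$ be the poset defined by the paths of $Q$. Divide the action of each arrow $\alpha$ of $Q$ on $\Theta(\gamma)$ by $c_\alpha$. The relations at the double vertices then become commutativity relations, so we obtain a $k\P_Q$-module $M$. Distinct steps along the same arrow end in distinct copies of $V$. Hence $\soc M$ is the sum of the contributions of those visits that no step leaves in the direction of an arrow. Thus (a) says that $M$ is socle-projective. Assume this. By \eqref{eq:peak} and Lemma \ref{lem:omega}, $\gamma$ is then an sp-curve if and only if $\pi_t(M_s)\subseteq M_t$ for every alien arrow $s\to t$.

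Fix such an arrow. The vertices $\bar s$ and $\bar t$ are distinct, and there is no path between them. Therefore each $z\in Z(t)$ is a single vertex, which $\bar s$ and $\bar t$ reach from opposite sides. Write $\bigoplus_{z\in Z(t)}M_z=\bigoplus_wV_w$, where $V_w$ is the copy of $V$ at a visit $w$ to $Z(t)$. For $x\in\{s,t\}$, the image of $M_x$ in this space is the sum of subspaces $Y_v$ over the visits $v$ to $\bar x$, where
\[
Y_v=\begin{cases}
0&\text{if the shadow of $v$ is empty,}\\
V_v^x\subseteq V_w&\text{if it is $\{w\}$,}\\
\text{the graph of an isomorphism $V_w\to V_{w'}$}&\text{if it is $\{w,w'\}$.}
\end{cases}
\]
Here we use that the walk does not turn back at $Z(t)$, so the two directions from $v$ cannot lead to the same $w$. For the same reason, distinct visits to $\bar t$ have disjoint shadows.

Let $v$ be a visit to $\bar s$ with $Y_v\neq0$. Suppose first that its shadow meets the shadow of each visit to $\bar t$ in at most one element. By disjointness, $Y_v\subseteq M_t$ if and only if, for each $w$ in the shadow of $v$, the subspace $V_v^s$ of $V_w$ lies in $Y_{v'}$ for a visit $v'$ to $\bar t$. The graph of an isomorphism meets $V_w$ trivially. So this is the condition in (b).

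Suppose next that $v$ and a visit to $\bar t$ have the same shadow $\{w,w'\}$. Then the walk is cyclic and consists of four directed paths. If $w$ and $w'$ were visits to the same vertex, the walk would equal its reverse. So $\overline Q$ is a cycle with the two sources $s$ and $t$, and the walk goes around it once. The two graphs coincide only when the automorphism of $V$ is one particular scalar. Since the datum is indecomposable, this determines a single curve, which must be the spine. Hence for our curve the inclusion $\pi_t(M_s)\subseteq M_t$ fails, and so does (b).
\end{proof}

For a polygon, (a) and (b) are the two conditions that define sp-diagonals in \cite[Definition 4.1]{SS}. So Lemma \ref{lem:omega} and Proposition \ref{prop:walks} contain \cite[Theorem 4.4]{SS}.

\begin{example}\label{ex:growth}
Let $\P$ have the Hasse quiver $\{s,s'\}\to\{r,r'\}\to z\leftarrow\{q,q'\}$. The surface is a monogon with three punctures, and $\overline Q$ is $\bar s\to\bar r\to z\leftarrow\bar q$. A cyclic walk satisfies (a) when it leaves $z$ alternately to the right and to the left and turns back once each time. On the left it may turn at $\bar r$ or at $\bar s$. So every primitive cyclic word in two letters that differs from its reverse gives a one-parameter family of closed sp-curves. The number of these families grows exponentially with the dimension.

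Now add the alien arrow $s\to q$. In these walks every visit to $\bar q$ has a shadow with two elements, so (b) rules out all the walks that reach $\bar s$.
\end{example}

\section{Surfaces without punctures}\label{sec:unp}

The posets of type $\mathbb{A}$ are defined in \cite{SS} by excluding four kinds of peak-subposets. These are $\RR_1$, three incomparable points below a peak; $\RR_2$, two comparable points below the same two peaks; $\RR_3$, a point below three peaks; and the crowns $\RR_{4,n}$. Passing from polygons to all unpunctured surfaces removes the condition on crowns, and allows $\RR_2$ in one situation.

\begin{theorem}
For a finite connected poset $\P$ the following are equivalent.
\begin{itemize}
\item[(a)] $\P$ has a geometric realization on a surface without punctures.
\item[(b)] $\P$ has a geometric realization on a polygon or an annulus without punctures.
\item[(c)] $\P$ contains neither $\RR_1$ nor $\RR_3$ as a peak-subposet. If it contains $\RR_2$, then it has a least element and exactly two points $x$ with $|Z(x)|=2$.
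\end{itemize}
\end{theorem}

\begin{proof}
Assume (a). There are no twins and no active corners. So Theorem \ref{main} and the proof of Proposition \ref{prop:shape} give a skeleton $Q$ of type $\mathbb{A}$ or $\widetilde{\mathbb{A}}$. Then $z_{\vartriangle}$ is a union of two chains for every peak $z$, and $|Z(x)|\leq2$ for all $x$. This excludes $\RR_1$ and $\RR_3$. Suppose that $s\prec t$ lie below the same two peaks. Both are then sources of $Q$ that reach the same two sinks, so $Q$ is a cycle with no other source. Hence no other point lies below two peaks, and $s$ is the least element. This proves (c).

Assume (c). By Dilworth's theorem, for each peak $z$ the set $z_{\vartriangle}\setminus\{z\}$ is a disjoint union of two chains, possibly empty. We claim that they can be chosen so that every point below two peaks is the least element of its chain. If $\P$ does not contain $\RR_2$, such points are minimal and there is nothing to prove. Otherwise let $s\prec t$ be the two points in question. Then $s$ is the least element of $\P$ and the only point below $t$. We divide $z_{\vartriangle}\setminus\{z,s\}$ into two chains. One of them begins with $t$, and we put $s$ at the beginning of the other.

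Extend each chain by its peak, and join consecutive elements by arrows. The resulting quiver is a skeleton of $\P$ in which every vertex has valency at most two. So it is a line or a cycle. If it is a cycle, it has at least two sinks, because the two chains at a peak are disjoint. Proposition \ref{prop:build} then gives a polygon or an annulus without punctures, and (b) follows from Lemma \ref{lem:omega}. Clearly (b) implies (a).
\end{proof}

\end{document}
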